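\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\T}{\mathsf{T}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\begin{document}

\title{Evaluating Interlace Polynomials on Graphs of Bounded Treewidth
  by Counting Kernel Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Bl\"aser and Hoffmann (2009) proved that Courcelle's multivariate
  interlace polynomial of an $n$-vertex graph can be evaluated with
  $2^{3k^2+O(k)}n$ arithmetic operations if a tree decomposition of
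  width $k$ is given. Their proof rests on a detailed analysis of
  symmetric Gaussian elimination. We give a short proof without any
  elimination. We take the usual dynamic program that counts the
  kernel vectors of an adjacency matrix over $GF(2)$, and observe that
  each of its tables is a power of two times the indicator function of
  a subspace. Grouping the terms of the polynomial by these subspaces
  gives a division-free algorithm that uses $2^{2k^2+O(k)}n$
  operations at every evaluation point. A sharper count lowers the
  bound to $2^{k^2+O(k)}n$.
\end{abstract}

\section{Introduction}

The interlace polynomial goes back to work of Arratia, Bollob\'as, and
Sorkin on Euler circuits and DNA sequencing \cite{ABS04a}. It is
closely related to Bouchet's isotropic systems \cite{Bou87}. Like its
later variants \cite{AH04,ABS04b}, it can be written as a sum over
induced subgraphs in which each term depends on the $GF(2)$-rank of an
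adjacency matrix. Courcelle \cite{Cou08} combined these variants into
one multivariate polynomial $C(G)$, which is the subject of this paper.

\subsection{Results and Related Work}

Evaluating $C(G)$ is $\mathsf{\#P}$-hard in general \cite{BH08}.
Courcelle used monadic second order logic to show that it is tractable
for bounded cliquewidth \cite{Cou08}. For an $n$-vertex graph with a
nice tree decomposition of width $k$ and $O(n)$ nodes, Bl\"aser and
Hoffmann obtained an explicit bound \cite[Section~6]{BH11}:
$2^{3k^2+O(k)}n$ arithmetic operations suffice, and inputs of bit
length $\ell$ lead to operands of bit length $O(\ell n)$. Their main
algorithm assumes that the variable $v$, which marks the nullity, is
nonzero. They sketch a modification for $v=0$.

We give a simpler proof of this theorem, with $2k^2$ in place of $3k^2$
and no restriction on the evaluation point (Theorem~\ref{thm:main}).
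The linear algebra in it consists of two facts: the nonempty fibers of
a linear map have equal size, and $GF(2)^m$ has at most $2^{m^2/4+m}$
subspaces. Afterwards we improve the exponent to $k^2+O(k)$ and carry
the argument over to rank decompositions, which answers a question from
\cite[Section~8]{BH11}.

The ingredients have earlier sources. We follow Bl\"aser and Hoffmann
in splitting the polynomial into parts at each node. We encode a term
by one of three linear equations per vertex. These are the columns of
the matrix $(I\mid M\mid M+I)$, with $M$ the adjacency matrix, which
was used by Aigner and van der Holst \cite{AH04} and by Traldi
\cite{Tra13}. The recurrences for counting solutions are the standard
ones for domination problems, here with parity constraints; see Gassner
and Hatzl \cite{GH08} and van Rooij et al.\ \cite{RBL18}. Subspaces of
a small boundary space serve as states in algorithms for the Tutte
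polynomial of represented matroids; see Hlin\v{e}n\'y \cite{Hli06} and
Kr\'al' \cite{Kra09}.

Closest to our proof is the recent minrank algorithm of Perles and
Weinstein \cite{PW26}. They count matrices by rank when the entries are
chosen independently, and they do not treat the interlace polynomial.
Their states, called linear relations, are essentially the subspaces
that we use. For each operation of the decomposition they derive an
update rule for the relation and the change in rank, and they compute
the updates by Gaussian elimination. Our simplification is to regard
the subspace as the support of a table of counts. All updates can then
be read off from the counting recurrences by one argument
(Lemma~\ref{lem:step}). An update takes $2^{O(k)}$ steps instead of
$\poly(k)$, which does not affect the bounds above.

\subsection{Obstacles}

The states in \cite{BH11}, called scenarios, are defined as the outcome
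of an elimination process. This outcome depends on the order of the
pivots. Much of the work there goes into fixing an order, following the
process through the three kinds of nodes, and proving that certain
pivots commute. We define our states by the solutions of a linear
system, so no order is involved.

Counting solutions has an obstacle of its own. A matrix of nullity $d$
has $2^d$ kernel vectors, whereas the polynomial asks for $v^d$ with
arbitrary $v$. The exponent cannot be recovered once the counts for
different matrices have been added. We therefore extract the power of
two from each table before we add anything.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:idea}
defines the tables and determines their shape,
Section~\ref{sec:tables} follows them along a tree decomposition, and
Section~\ref{sec:algo} states the algorithm and completes the proof.
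Sections~\ref{sec:variants} and~\ref{sec:open} contain the improvements
and two open problems.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=(V,E)$ is an undirected graph on $n$ vertices that may
have loops but has no parallel edges. Its adjacency matrix over
$\F=GF(2)$ is $M$, and $M[P,Q]$ is the submatrix with rows $P$ and
columns $Q$. We write $\rk$ and $\nul$ for rank and nullity over $\F$,
$z|_P$ for the restriction of a vector $z$ to $P$, and $\one_L$ for the
integer-valued indicator function of a set $L$.

A \emph{selection in} $W\subseteq V$ is a pair $\sigma=(A,B)$ of
disjoint subsets of $W$. We put $|\sigma|=|A\cup B|$ and
$w_\sigma=\prod_{a\in A}x_a\prod_{a\in B}y_a$. The matrix $M_\sigma$ is
obtained from $M[A\cup B,A\cup B]$ by adding $1$ to the diagonal
entries indexed by $B$.

\begin{defi}[Courcelle \cite{Cou08}]
  The multivariate interlace polynomial of $G$, in the indeterminates
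  $u$, $v$, and $x_a,y_a$ for $a\in V$, is
  \[
    C(G)=\sum_{\sigma\text{ selection in }V}
    w_\sigma\,u^{\rk M_\sigma}\,v^{\nul M_\sigma}.
  \]
\end{defi}

\subsection{Tree Decompositions}

A \emph{tree decomposition} of $G$ is a tree with a bag
$X_i\subseteq V$ at each node $i$, such that the ends of every edge lie
in a common bag and the bags containing any given vertex form a
nonempty subtree. Its \emph{width} is $k=\max_i|X_i|-1$. As in
\cite{BH11}, we call it \emph{nice} if it is rooted, the root and the
leaves have empty bags, and every node $i$ that is not a leaf is
\begin{itemize}
\item a \emph{join node}, with two children $j_1,j_2$ and
  $X_i=X_{j_1}=X_{j_2}$,
\item an \emph{introduce node}, with one child $j$ and
  $X_i=X_j\,\dot\cup\,\{a\}$, or
\item a \emph{forget node}, with one child $j$ and
  $X_j=X_i\,\dot\cup\,\{a\}$.
\end{itemize}

Let $V_i$ be the set of vertices that occur in a bag below $i$ but not
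in $X_i$. Such a vertex occurs in no bag outside the subtree of $i$.
Hence
\begin{equation}
  \label{eq:sep}
  \text{every neighbor of a vertex in $V_i$ lies in $V_i\cup X_i$.}
\end{equation}
For the same reason, $V_i$ equals $V_{j_1}\,\dot\cup\,V_{j_2}$ at a
join node, $V_j$ at an introduce node, and $V_j\,\dot\cup\,\{a\}$ at a
forget node. It is empty at a leaf and equals $V$ at the root. By
\eqref{eq:sep}, no edge connects $V_{j_1}$ to $V_{j_2}$ at a join node,
and an introduced vertex has no neighbor in $V_j$.

\section{Idea}
\label{sec:idea}

A selection $\sigma=(A,B)$ in $W$ gives each vertex $a\in W$ a
\emph{type} and a linear \emph{equation} in an unknown vector
$z\in\F^V$:
\[
  \begin{array}{lll}
    \text{type } 0, & a\notin A\cup B: & z_a=0,\\
    \text{type } 1, & a\in A:          & (Mz)_a=0,\\
    \text{type } 2, & a\in B:          & (Mz)_a=z_a.
  \end{array}
\]
A vector that vanishes outside $W$ satisfies these equations if and
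only if it is a kernel vector of $M_\sigma$, padded with zeros. To
count such vectors along a tree decomposition, we record two bits for
each vertex of the bag: its own value, and the sum of the values of its
neighbors in $V_i$.

\begin{defi}[Table]
  \label{def:table}
  Let $i$ be a node and $\sigma$ a selection in $V_i$. A
  \emph{solution} is a vector $z\in\F^{V_i\cup X_i}$ that satisfies the
  equations of all vertices in $V_i$. (By \eqref{eq:sep}, these involve
  no other coordinates.) Its \emph{boundary} is the pair
  \[
    \bigl(z|_{X_i},\;M[X_i,V_i]\,z|_{V_i}\bigr)\in\F^{X_i}\times\F^{X_i}.
  \]
  The \emph{table} $f_{i,\sigma}$ assigns to each pair $(\xi,\eta)$ the
  number of solutions with boundary $(\xi,\eta)$.
\end{defi}

The entries of a table can be exponentially large in $n$. However, all
nonzero entries are equal. For a subspace $L$ of
$\F^{X_i}\times\F^{X_i}$, let $h(L)=\dim\{\eta\mid(0,\eta)\in L\}$.

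\begin{lem}
  \label{lem:shape}
  There are a unique subspace $L=L_{i,\sigma}$ and a unique integer
  $\nu=\nu_{i,\sigma}\geq0$ with $f_{i,\sigma}=2^{\nu}\,\one_L$. They
  satisfy $\nul M_\sigma=\nu+h(L)$.
\end{lem}

\begin{proof}
  The solutions form a vector space, and the boundary is a linear map
  on it. Let $L$ be the image of this map and $\nu$ the dimension of
  its kernel. Then every element of $L$ has $2^\nu$ preimages. The
  solutions with $z|_{X_i}=0$ correspond to the kernel vectors of
  $M_\sigma$, so
  $2^{\nul M_\sigma}=\sum_\eta f_{i,\sigma}(0,\eta)=2^{\nu+h(L)}$.
\end{proof}

Our plan is to use $L$ as the state of a dynamic program and to turn
the factor $2^\nu$ into a weight $v^\nu$. The remaining part $h(L)$ of
the nullity vanishes at the root, where the bag is empty. The number of
states does not depend on $n$:

\begin{lem}
  \label{lem:count}
  The space $\F^m$ has at most $\binom mp2^{p(m-p)}$ subspaces of
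  dimension $p$, and hence at most $2^{m^2/4+m}$ subspaces in total.
\end{lem}

\begin{proof}
  A subspace of dimension $p$ projects bijectively onto some $p$ of the
  coordinates. Thus it is the graph of a linear map from these $p$
  coordinates to the other $m-p$. For the total, use
  $p(m-p)\leq m^2/4$.
\end{proof}

\section{Tables and Nice Tree Decompositions}
\label{sec:tables}

In this section, $i$ is a node other than a leaf and $\sigma$ is a
selection in $V_i$. For a child $j$ of $i$, let $\sigma_j$ be the
restriction of $\sigma$ to $V_j$. We abbreviate $f_i=f_{i,\sigma}$ and
$f_j=f_{j,\sigma_j}$, and likewise for $L$ and $\nu$. If $i$ forgets
the vertex $a$, let $t$ be the type of $a$. At the other nodes, let
$t=0$.

\begin{lem}[Counting]
  \label{lem:rec}
  For all $\xi,\eta\in\F^{X_i}$ we have
  \[
    f_i(\xi,\eta)=
    \begin{cases}
      \sum_{\eta_1+\eta_2=\eta}f_{j_1}(\xi,\eta_1)\,f_{j_2}(\xi,\eta_2)
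        &\text{if $i$ is a join node,}\\[1ex]
      \one_{\{0\}}(\eta_a)\,f_j(\xi|_{X_j},\eta|_{X_j})
        &\text{if $i$ introduces $a$,}\\[1ex]
      \sum_{(\xi',\eta')}f_j(\xi',\eta')
        &\text{if $i$ forgets $a$.}
    \end{cases}
  \]
  The last sum runs over the pairs with
  $(\xi'|_{X_i},\ \eta'|_{X_i}+M[X_i,a]\,\xi'_a)=(\xi,\eta)$ for which
  the equation of type $t$ holds with $\xi'_a$ in place of $z_a$ and
  $\eta'_a+M[a,X_j]\,\xi'$ in place of $(Mz)_a$.
\end{lem}

\begin{proof}
  At a join node, \eqref{eq:sep} shows that a solution is the same as a
  pair of solutions at $j_1$ and $j_2$ that agree on the bag. The
  second components of their boundaries add up.

  At an introduce node, $a$ has no neighbor in $V_i=V_j$. So a solution
  is a solution at $j$ together with an arbitrary value $z_a$, and its
  boundary has $\eta_a=0$.

  At a forget node, the solutions are those solutions $z$ at $j$ that
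  also satisfy the equation of $a$. If $z$ has boundary $(\xi',\eta')$
  at $j$, then $z_a=\xi'_a$ and $(Mz)_a=\eta'_a+M[a,X_j]\,\xi'$. Since
  $a$ moves from the bag into $V_i$, the boundary of $z$ at $i$ is
  $(\xi'|_{X_i},\ \eta'|_{X_i}+M[X_i,a]\,\xi'_a)$.
\end{proof}

Each of these recurrences is linear in the table of each child. Powers
of two can therefore be pulled out, and this gives the transitions of
our algorithm.

\begin{lem}[Transition]
  \label{lem:step}
  With $j$ ranging over the children of $i$, let
  \[
    d=\nu_i-\sum_j\nu_j
    \qquad\text{and}\qquad
    r=\rk M_\sigma-\sum_j\rk M_{\sigma_j}.
  \]
  Then $L_i$, $d$, and $r$ depend only on $i$, $t$, and the subspaces
  $L_j$, and they can be computed from these in $2^{O(k)}$ steps.
  Moreover, $0\leq d\leq k+2$ and $0\leq r\leq2$.
\end{lem}

\begin{proof}
  Evaluate the recurrence of Lemma~\ref{lem:rec} with $\one_{L_j}$ in
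  place of $f_j$, and call the resulting function $g$. This takes
  $2^{O(k)}$ steps. By linearity and Lemma~\ref{lem:shape},
  \[
    g=2^{-\sum_j\nu_j}f_i=2^{d}\,\one_{L_i}.
  \]
  Thus $L_i$ is the support of $g$, and $2^d=g(0,0)$. This value is a
  sum of at most $2^{k+2}$ zeros and ones, so $0\leq d\leq k+2$.

  Lemma~\ref{lem:shape} gives $\rk M_\sigma=|\sigma|-\nu_i-h(L_i)$, and
  likewise at the children. Hence
  \[
    r=\varepsilon-d-h(L_i)+\sum_jh(L_j),
  \]
  where $\varepsilon=|\sigma|-\sum_j|\sigma_j|$ is $0$ if $t=0$ and $1$
  otherwise. Finally, $M_\sigma$ arises from the block diagonal matrix
  with blocks $M_{\sigma_j}$ by adding at most one row and one column.
  So $0\leq r\leq2$.
\end{proof}

\section{The Algorithm}
\label{sec:algo}

\subsection{Interlace Polynomial Parts}

We say that a subspace \emph{occurs} at node $i$ if it equals
$L_{i,\sigma}$ for some selection $\sigma$ in $V_i$. For such a
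subspace $L$, we define the part
\begin{equation}
  \label{eq:part}
  S(i,L)=\sum_{\sigma:\;L_{i,\sigma}=L}
  w_\sigma\,u^{\rk M_\sigma}\,v^{\nu_{i,\sigma}}.
\end{equation}
If the bag is empty, only the zero space occurs, and
$\nu_{i,\sigma}=\nul M_\sigma$ by Lemma~\ref{lem:shape}. So the only
part at a leaf is $1$, and the only part at the root is $C(G)$.

Algorithm~\ref{alg:main} computes all parts. In it, $c_0=1$, $c_1=x_a$,
and $c_2=y_a$, where $a$ is the vertex being forgotten. A subspace
stays in its list even if its part evaluates to zero.

\begin{algorithm}[ht]
\caption{Evaluating $C(G)$.}
\label{alg:main}
\begin{algorithmic}[1]
  \State give every leaf $i$ the list $(\{0\})$, with $S(i,\{0\})\gets1$
  \ForAll{other nodes $i$, children before parents}
    \State give $i$ an empty list
    \ForAll{choices of one $L_j$ from the list of each child $j$}
      \ForAll{$t\in\{0,1,2\}$ if $i$ is a forget node, and $t=0$ otherwise}
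        \State compute $L=L_i$, $d$, and $r$ by Lemma~\ref{lem:step}
        \State if $L$ is not in the list of $i$, insert it with $S(i,L)\gets0$
        \State $S(i,L)\gets S(i,L)+c_t\,u^r\,v^d\prod_jS(j,L_j)$
        \label{line:add}
      \EndFor
    \EndFor
  \EndFor
  \State \Return $S(\mathrm{root},\{0\})$
\end{algorithmic}
\end{algorithm}

\begin{lem}
  \label{lem:correct}
  At every node, Algorithm~\ref{alg:main} lists exactly the subspaces
  that occur and computes their parts \eqref{eq:part}.
\end{lem}

\begin{proof}
  This holds at the leaves. Let $i$ be another node, and assume that it
  holds at the children. A selection $\sigma$ in $V_i$ is the same as
  an independent choice of $t$ and of one selection $\sigma_j$ for each
  child. By Lemma~\ref{lem:step}, all $\sigma$ with given $t$ and given
  subspaces $L_j$ have the same $L$, $d$, and $r$. By the definition of
  $d$ and $r$, each of them satisfies
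  \[
    w_\sigma\,u^{\rk M_\sigma}v^{\nu_{i,\sigma}}
    =c_t\,u^rv^d\prod_j w_{\sigma_j}\,u^{\rk M_{\sigma_j}}v^{\nu_{j,\sigma_j}}.
  \]
  Summing over these $\sigma$ gives the term added in
  Line~\ref{line:add}.
\end{proof}

As $r$ and $d$ are nonnegative, the algorithm never divides. The cases
$u=0$ and $v=0$ need no special treatment.

\subsection{Running Time}

By Lemma~\ref{lem:count} with $m=2|X_i|\leq2k+2$, every list has length
at most $2^{k^2+O(k)}$. So Line~\ref{line:add} is executed at most
$2^{2k^2+O(k)}$ times per node. We store a subspace as the bit string
$\one_L$, of length at most $4^{k+1}$, and keep each list in a trie.
Then one pass through the innermost loop takes $2^{O(k)}$ steps. The
graph is consulted only when a vertex $a$ is forgotten, and one scan of
the adjacency list of $a$ suffices. This happens once per vertex, and
$G$ has $O((k+1)n)$ edges.

Now let the inputs be rational, with numerators and denominators of at
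most $\ell$ bits. Every number formed in Line~\ref{line:add}, including
the partial products, is a sum of at most $3^n$ terms
$w_\sigma u^pv^q$ with $0\leq p,q\leq n$. Let $D<2^{4\ell n}$ be the
product of the denominators of all $x_a$ and $y_a$ and of the $n$th
powers of the denominators of $u$ and $v$. Multiplying a term by $D$
gives a product of $4n$ integers of at most $\ell$ bits. Hence every
such number has the form $N/D$ with an integer $N$ and
$|N|\leq3^n2^{4\ell n}$. Together with Lemma~\ref{lem:correct}, this
proves our main result.

\begin{thm}
  \label{thm:main}
  Given an $n$-vertex graph $G$, a nice tree decomposition of $G$ of
  width $k$ with $O(n)$ nodes, and arbitrary numbers $u$, $v$,
  $(x_a)_{a\in V}$, $(y_a)_{a\in V}$, Algorithm~\ref{alg:main} returns
  the value of $C(G)$ at this point. It performs $2^{2k^2+O(k)}n$
  steps, where an addition or multiplication counts as one step. If the
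  given numbers have bit length at most $\ell$, all operands have bit
  length $O(\ell n)$.
\end{thm}

\section{Variants of the Algorithm}
\label{sec:variants}

\subsection{Using the Symmetry of the Adjacency Matrix}

The algorithm lists only subspaces that occur, and there are fewer of
these than Lemma~\ref{lem:count} allows. The following proof is a
symmetric version of the description of a linear relation by a bilinear
form in \cite[Section~4.1]{PW26}.

\begin{lem}
  At most $2^{b(b+3)/2}$ subspaces occur at a node whose bag has size
  $b$.
\end{lem}

\begin{proof}
  Let $\sigma=(A,B)$, $L=L_{i,\sigma}$, and $P=M[A\cup B,X_i]$. The
  solutions correspond to the pairs
  $(s,\xi)\in\F^{A\cup B}\times\F^{X_i}$ with $M_\sigma s=P\xi$, and
  such a pair has boundary $(\xi,P^\T s)$. Let $K$ be the projection of
  $L$ to the first component, and let
  $H=\{\eta\mid(0,\eta)\in L\}=P^\T\ker M_\sigma$. The image of the
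  symmetric matrix $M_\sigma$ is $(\ker M_\sigma)^\perp$. So $\xi\in K$
  if and only if $\xi\in H^\perp$, and therefore $H=K^\perp$.

  If $(\xi,\eta),(\xi',\eta')\in L$ come from $s$ and $s'$, then
  $\xi^\T\eta'=s^\T M_\sigma s'=\eta^\T\xi'$. This value thus depends
  only on $\xi$ and $\xi'$, and it defines a symmetric bilinear form
  $\beta$ on $K$. For $\xi'\in K$, the vectors $\eta'$ with
  $(\xi',\eta')\in L$ form a coset of $K^\perp$. This coset is
  determined by the values $\xi^\T\eta'=\beta(\xi,\xi')$, $\xi\in K$.
  Hence $(K,\beta)$ determines $L$. By Lemma~\ref{lem:count}, the
  number of pairs $(K,\beta)$ is at most
  \[
    \sum_{p=0}^b\binom bp2^{p(b-p)+p(p+1)/2}\leq2^b\cdot2^{b(b+1)/2}.
    \qedhere
  \]
\end{proof}

\begin{cor}
  \label{cor:sym}
  Algorithm~\ref{alg:main} performs only $2^{k^2+O(k)}n$ steps. If
  there are no join nodes, it performs $2^{k^2/2+O(k)}n$ steps.
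\end{cor}

The sequence of operations does not depend on the evaluation point. So
these bounds also hold for the size of a division-free arithmetic
circuit for $C(G)$.

\subsection{Rank Decompositions}

We view a \emph{rank decomposition} \cite{OS06} as a rooted binary tree
whose leaves are the vertices of $G$. Let $W_i$ be the set of leaves in
the subtree of node $i$, and let $\overline W_i=V\setminus W_i$. The
\emph{width} is the maximum of $\rk M[W_i,\overline W_i]$. Parity
constraints can be processed along such a tree as well (compare
\cite{BS20}), and our argument needs only a new counting recurrence.

\begin{cor}
  Given a rank decomposition of width $\rho$, we can evaluate $C(G)$ at
  any rational point in $2^{2\rho^2+O(\rho)}\poly(n)$ steps.
\end{cor}

\begin{proof}
  Let $P_i$ and $Q_i$ be the column spaces of $M[W_i,\overline W_i]$
  and $M[\overline W_i,W_i]$. For a selection in $W_i$, a solution is
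  now a pair $(z,\xi)\in\F^{W_i}\times P_i$ that satisfies the equation
  of every $a\in W_i$, with $(M[W_i,W_i]z+\xi)_a$ in place of $(Mz)_a$.
  Its boundary is $(\xi,M[\overline W_i,W_i]z)\in P_i\times Q_i$. The
  proof of Lemma~\ref{lem:shape} applies again, because the solutions
  with $\xi=0$ are the kernel vectors of $M_\sigma$. As
  $\dim(P_i\times Q_i)\leq2\rho$, at most $2^{\rho^2+2\rho}$ subspaces
  occur at a node.

  At a leaf, we compute the parts \eqref{eq:part} directly from the
  three selections. At a node $i$ with children $1$ and $2$, splitting
  $z$ into $z|_{W_1}$ and $z|_{W_2}$ gives
  \[
    f_i(\xi,\eta)=\sum_{\eta_1,\eta_2}
    f_1(\xi|_{W_1}+\eta_2|_{W_1},\,\eta_1)\;
    f_2(\xi|_{W_2}+\eta_1|_{W_2},\,\eta_2),
  \]
  summed over $\eta_1\in Q_1$ and $\eta_2\in Q_2$ with
  $\eta_1|_{\overline W_i}+\eta_2|_{\overline W_i}=\eta$. This
  recurrence is bilinear. So the proof of Lemma~\ref{lem:step}, with
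  $\varepsilon=0$, yields $L$, $d$, and $r$ in $2^{O(\rho)}\poly(n)$
  steps, where now $0\leq d\leq2\rho$ and $|r|=O(\rho)$. We combine the
  parts as at a join node of Algorithm~\ref{alg:main}. Since $r$ may be
  negative, this requires $u\neq0$. The value at $u=0$ is obtained by
  interpolation from $u=1,\dots,n+1$, as $C(G)$ has degree at most $n$
  in $u$.
\end{proof}

\section{Further Questions}
\label{sec:open}

The gap between the two bounds of Corollary~\ref{cor:sym} comes from
trying all pairs of subspaces at a join node. Perles and Weinstein
remove the corresponding loss in their setting with a fast transform on
the lattice of subspaces \cite{PW26}. Does a symmetric version of their
method give $2^{k^2/2+O(k)}n$ steps for all tree decompositions? We
also do not know whether $C(G)$ can be evaluated in
$2^{o(k^2)}\poly(n)$ steps.

\end{document}
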